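\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fl{\mathfrak l}
\def\fm{\mathfrak m}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fP{\mathfrak P}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Gal{\operatorname{Gal}}
\def\GL{\operatorname{GL}}
\def\Pic{\operatorname{Pic}}
\def\Res{\operatorname{Res}}
\def\ord{\operatorname{ord}}
\def\re{\operatorname{Re}}

\begin{document}

\title{Integral Frobenius matrices for Drinfeld modules of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every Drinfeld $\F_q[T]$-module over a finite field we construct, in expected polynomial time, one matrix over $\F_q[T]$ which represents the Frobenius on all torsion modules prime to the characteristic. There is no hypothesis on the rank, on $q$, or on the endomorphism ring. We also determine the least possible degree of such a matrix: always for $q\geq 5$, and outside finitely many endomorphism rings in each rank for $q\leq 4$. Over an arbitrary coefficient ring we prove that there are Frobenius matrices whose entries have the optimal order of magnitude.
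\end{abstract}

\maketitle

\section{Introduction}

The Chebotarev Density Theorem says how often a conjugacy class occurs as a Frobenius class in a Galois extension of global fields. It does not say which class belongs to a given prime. For the cyclotomic fields a single integer answers this question at all levels, since the Frobenius at $p$ in $\Q(\zeta_a)$ is the residue of $p$ modulo $a$. For the division fields of an elliptic curve, Duke and T\'oth \cite{DT} found a $2\times 2$ integer matrix which plays the same role; see also \cite{Ce}. Cojocaru and Papikian \cite{CP} found such a matrix for Drinfeld modules of rank $2$. Here we treat \textit{all Drinfeld modules}.

Let $F$ be a global function field with constant field $\F_q$, let $\infty$ be a place of $F$ with normalized absolute value $|\cdot|$, and let $A\subset F$ be the ring of functions regular outside $\infty$. Let $k=\F_{q^n}$ be a finite $A$-field of $A$-characteristic $\fp$, and let $\phi:A\to k\{\tau\}$ be a Drinfeld module of rank $r$, where $\tau c=c^q\tau$ for $c\in k$. We identify $A$ with $\phi(A)$. The Frobenius of $k$ acts on $\bar k$ as the endomorphism $\pi:=\tau^n$ of $\phi$. Put
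$$
R:=A[\pi],\qquad K:=F(\pi),\qquad d:=[K:F],\qquad m:=r/d.
$$
Let $P\in A[x]$ be the minimal polynomial of $\pi$, and $\cO$ the integral closure of $A$ in $K$. By \cite[Thm. 1]{Yu}, $m$ is an integer and $\End_k(\phi)\otimes_AF$ is a central division algebra of dimension $m^2$ over $K$. Moreover, $K$ has only one place above $\infty$, $|\pi|=q^{n/r}$, and $\pi$ has only one zero in $K$, which lies above $\fp$.

We call $\Phi\in M_r(A)$ a \textbf{Frobenius matrix} of $\phi$ if, for every non-zero ideal $\fa$ prime to $\fp$, the reduction of $\Phi$ modulo $\fa$ is the matrix of $\pi$ in some basis of $\phi[\fa]\cong(A/\fa)^r$. Suppose that $\phi$ is the reduction, at a prime $\fP$ of good reduction, of a Drinfeld module $\psi$ of generic characteristic over a finite extension $F'$ of $F$. Then $\fP$ is unramified in $F'(\psi[\fa])$ and reduction identifies $\psi[\fa]$ with $\phi[\fa]$; see \cite{Ta}. Thus a Frobenius matrix gives the class of the Frobenius at $\fP$ in $\GL_r(A/\fa)$ for all these division fields at once.

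The known results concern $A=\F_q[T]$. For $r=2$, $q$ odd and $k=A/\fp$, Theorem 1 of \cite{CP} shows that the matrix of multiplication by $\pi$ on $E:=\End_k(\phi)$ is a Frobenius matrix. Garai and Papikian \cite[\S 4]{GP} extended this to higher rank under two hypotheses: $E$ is commutative, and $E\otimes_AA_\fl$ is Gorenstein for each prime $\fl$ dividing $\fa$. They showed by an example that the second hypothesis can fail for $r=3$. Two other constructions are related to the problem. The action of $\pi$ on the Anderson motive is explicit, and is used in \cite{CaLe} and \cite{MS} to compute characteristic polynomials, but its matrix has entries in $k[T]$ rather than in $A$. For ordinary $\phi$, or for $k=A/\fp$, Karemaker, Katen and Papikian \cite{KKP} attach to $\phi$ an ideal class of $R$, by means of an isogeny from a Drinfeld module with endomorphism ring $R$.

Over $\F_q[T]$, the mere existence of a Frobenius matrix can be seen by gluing Tate modules. Our first goal is \textit{to produce one directly from the coefficients of $\phi$}, with no hypothesis and without constructing any division field. Our second goal is \textit{to find how small its entries can be made}. Our third goal is \textit{to treat an arbitrary ring $A$}.

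For $w\in k[x]$, let $w^{(i)}$ be obtained by raising the coefficients of $w$ to the power $q^i$.

\begin{theorem}\label{thm-main}
Let $A=\F_q[T]$, and let $\phi_T=g_0+g_1\tau+\dots+g_r\tau^r$ define any Drinfeld module of rank $r$ over $k=\F_{q^n}$. Let $e\geq 3$. The following data exist:
\begin{enumerate}
\item[(a)] a non-zero $P'\in\{\partial P/\partial T,\ \partial P/\partial x\}$, and the polynomial $h\in\F_q[x]$ obtained from the resultant $\Res_T(P,P')$ by removing all factors $x$;
\item[(b)] an element $u$ of $W:=k[x]/(h^e)$ with $uu^{(1)}\cdots u^{(n-1)}=x$; we make $W$ an $A$-module by
$$
T\cdot w:=\sum_{i=0}^r g_i\,uu^{(1)}\cdots u^{(i-1)}\,w^{(i)};
$$
\item[(c)] elements $w_1,\dots,w_m\in W$ such that $h^{e-1}W$ lies in the $A$-span of the $r$ elements
$$
w_1,\ xw_1,\ \dots,\ x^{d-1}w_1,\ \dots,\ w_m,\ xw_m,\ \dots,\ x^{d-1}w_m.
$$
\end{enumerate}
For any such data, let $H\in M_r(A)$ have as its columns a basis of the $A$-linear relations among these $r$ elements. Let $C$ be the block diagonal matrix formed by $m$ copies of the companion matrix of $P$. Then
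$$
\Phi:=H^{-1}CH
$$
lies in $M_r(A)$ and is a Frobenius matrix of $\phi$. For a suitable $e$, the data and $\Phi$ can be computed from $g_0,\dots,g_r$ by a Las Vegas algorithm in expected time polynomial in $r$, $n$ and $\log q$.
\end{theorem}

This gives a splitting criterion and a structure theorem, which extend Corollaries 2 and 3 of \cite{CP}.

\begin{corollary}\label{cor-main}
Let $\Phi$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item[(a)] If $\phi$ is the reduction of $\psi$ at $\fP$ and $\fa$ is prime to $\fp$, then $\fP$ splits completely in $F'(\psi[\fa])$ if and only if $\Phi\equiv 1\pmod{\fa}$.
\item[(b)] For every $N\geq1$, the $A$-module ${}^\phi\F_{q^{nN}}$, including its $\fp$-primary part, is isomorphic to $A^r/(\Phi^N-1)A^r$.
\end{enumerate}
\end{corollary}

The matrices of \cite{CP} and \cite{GP} depend only on the pair $(E,\pi)$. Ours uses the coefficients of $\phi$, and from rank $3$ on no formula in terms of $(E,\pi)$ alone is possible.

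\begin{proposition}\label{prop-no}
Let $A=\F_q[T]$. For every $q$ and every $r\geq3$, there are two isogenous Drinfeld modules of rank $r$ over some $A/\fp$ which have the same endomorphism ring in $K$ but no Frobenius matrix in common.
\end{proposition}

We turn to the size of the entries, still for $A=\F_q[T]$. The \textbf{degree} of a matrix is the largest degree of its entries. Let $\mu(\phi)$ be the least degree of a Frobenius matrix of $\phi$. When $E=R$, the matrix of \cite{GP} is the companion matrix of $P$, which has degree $n$. On the other hand, $|\pi|=q^{n/r}$ only forces
$$
\mu(\phi)\geq D:=\lceil n/r\rceil .
$$
This lower bound turns out to be attained, up to one congruence obstruction. Let $\F_{q^f}$ be the constant field of $K$. Let $f_\infty$ be the degree over $\F_q$ of the residue of $\pi/T^D$ at the infinite place of $K$. With $T_\fl$ denoting the Tate module of $\phi$, put
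$$
\iota(\phi):=\sum_{\fl\neq\fp}\dim_{\F_q}(\cO T_\fl/T_\fl),\qquad
\varepsilon(\phi):=\begin{cases}0&\text{if }\gcd(f,f_\infty,\deg\fp)\text{ divides }\iota(\phi),\\ 1&\text{otherwise.}\end{cases}
$$
For example, $\varepsilon(\phi)=0$ if $f=1$, and also if $r\nmid n$, since then $f_\infty=1$.

\begin{theorem}\label{thm-degree}
Let $A=\F_q[T]$, and let $\phi$ be a Drinfeld module of rank $r\geq2$ over $\F_{q^n}$.
\begin{enumerate}
\item[(a)] If $q\geq5$, then
\begin{equation}\label{eq-mu}
\mu(\phi)=\lceil n/r\rceil+\varepsilon(\phi).
\end{equation}
\item[(b)] If $q\leq4$, then \eqref{eq-mu} holds unless $\End_k(\phi)$ is isomorphic to one of finitely many commutative $A$-algebras, which depend only on $q$ and $r$. Without exception,
$$
\lceil n/r\rceil+\varepsilon(\phi)\leq\mu(\phi)\leq\lceil n/r\rceil+\begin{cases}1&\text{if }q=3,4,\\2&\text{if }q=2.\end{cases}
$$
\item[(c)] The value $\varepsilon(\phi)=1$ occurs for every $q$. For each $q\leq4$, the upper bound in (b) is attained by some $\phi$ with $\varepsilon(\phi)=0$. In particular, the range $q\geq 5$ in (a) cannot be enlarged.
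\end{enumerate}
\end{theorem}

For general $A$, even the existence of a Frobenius matrix needs an argument, because the lattices that occur need not be free.

\begin{theorem}\label{thm-general}
Let $A$ be arbitrary. There is a constant $c=c(A,r)$ such that every Drinfeld $A$-module of rank $r$ over a finite field $k$ has a Frobenius matrix $\Phi\in M_r(A)$ with
$$
|\Phi_{ij}|\leq c\,(\#k)^{1/r}\qquad\text{for all }i,j.
$$
Every Frobenius matrix has an entry of absolute value at least $(\#k)^{1/r}$.
\end{theorem}

The proof of Theorem \ref{thm-main} uses the fact that a norm equation splits the central quotients of $k\{\tau\}$; in an algorithmic setting this idea comes from Caruso and Le Borgne \cite{CL1}, \cite{CL2}. Theorems \ref{thm-degree} and \ref{thm-general} are proved by averaging over id\`ele classes and using the sign of a zeta function at $1/2$. For line bundles on a smooth curve this is the method of Niederreiter and Xing \cite{NX} and of Ballet and Le Brigand \cite{BL}. We need it for arbitrary lattices. For these we adapt the approach of Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV} over number fields, which combines Hecke's integral formula with bounds for local integrals.

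\section{Construction of the matrix: Proof of Theorem \ref{thm-main} and Proposition \ref{prop-no}}

\subsection{Preliminaries}\label{ss-prelim}

In this subsection $A$ is arbitrary. For every prime $\fl$ of $A$, including $\fp$, put
$$
T_\fl:=\Hom_A(F_\fl/A_\fl,{}^\phi\bar k),\qquad V_\fl:=T_\fl\otimes_{A_\fl}F_\fl.
$$
The ring $R\otimes_AA_\fl$ is the product of the completions $R_\fm$ at the maximal ideals $\fm$ above $\fl$. Accordingly $T_\fl=\bigoplus T_\fm$ and $V_\fl=\bigoplus V_\fm$. As ${}^\phi\bar k$ is a divisible torsion $A$-module, there is an isomorphism of $R$-modules
\begin{equation}\label{eq-kbar}
{}^\phi\bar k\cong\bigoplus_\fm V_\fm/T_\fm .
\end{equation}
The only maximal ideal containing $\pi$ is $\fm_0:=(\fp,\pi)$, with residue field $A/\fp$. Since $\pi$ is injective on $\bar k$, we have $V_{\fm_0}=0$. The next lemma is essentially well known; we give a proof which covers the ideals above $\fp$.

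\begin{lemma}\label{lem-tate}
\hfill
\begin{enumerate}
\item[(i)] For $\fm\neq\fm_0$, the module $V_\fm$ is free of rank $m$ over $K\otimes_RR_\fm$.
\item[(ii)] An element $y\in\cO$ is an endomorphism of $\phi$ if and only if $yT_\fm\subseteq T_\fm$ for all $\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $-\deg_\tau$ and $\ord_\tau$ on $R$ extend to valuations of $K$, which belong to the pole and to the zero of $\pi$, respectively. For $0\neq y\in\cO$ we have $\deg_\tau y=m\dim_{\F_q}\cO/y\cO$, because both sides are proportional to the valuation at infinity and they agree on $A$.

(i) The ring $K\otimes_RR_\fm$ is the product of the fields $K_\fq$ for the primes $\fq$ of $\cO$ above $\fm$. Let $m_\fq$ be the dimension over $K_\fq$ of the $\fq$-component of $V_\fm$. Counting the kernel of a non-zero $y\in R$ by means of \eqref{eq-kbar} gives
$$
\deg_\tau y-\ord_\tau y=\sum_\fq m_\fq\deg(\fq)\ord_\fq(y).
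$$
This identity extends to $y\in K^\times$. If $\fq\nmid\pi$ and $y$ generates a positive power of $\fq$, it reads $m=m_\fq$.

(ii) The condition is clearly necessary. Assume it, and write $y=\alpha/\beta$ with $\alpha,\beta\in R$. Then $\alpha$ kills the kernel of $\beta$ in $\bar k$, by \eqref{eq-kbar}, and $\ord_\tau\alpha\geq\ord_\tau\beta$. Hence $\beta$ divides $\alpha$ on the right in $k\{\tau\}$, so $y\in k\{\tau\}$.
\end{proof}

A \textbf{model} of $\phi$ is an $R$-lattice $I$ in an $m$-dimensional $K$-vector space such that $I\otimes_RR_\fm\cong T_\fm$ for all $\fm\neq\fm_0$. By \eqref{eq-kbar}, a model satisfies
\begin{equation}\label{eq-model}
\phi[\fa]\cong_R I/\fa I\quad(\fa\text{ prime to }\fp),\qquad \ker(y\mid\bar k)\cong_R I/yI\quad(y\in R\setminus\fm_0).
\end{equation}
In particular, if a model is free over $A$, then the matrix of $\pi$ in any basis is a Frobenius matrix.

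Fix $e\geq 3$ and a polynomial $h\in\F_q[x]$ such that
\begin{equation}\label{eq-h}
h(0)\neq0\qquad\text{and}\qquad\pi^jh(\pi)\cO\subseteq R\ \text{ for some }j\geq0.
\end{equation}
There is such an $h$, because $\cO/R$ is finite. Put $\eta:=h(\pi)$, $Z:=\F_q[x]/(h^e)$ and $W:=k\otimes_{\F_q}Z$.

\begin{lemma}\label{lem-W}
There is $u\in W$ with $uu^{(1)}\cdots u^{(n-1)}=x$. For any such $u$, the rule $\tau w:=uw^{(1)}$ makes $W$ a left $k\{\tau\}$-module on which $\pi$ acts as $x$. This module is isomorphic to $U:=\ker(\eta^e\mid\bar k)$.
\end{lemma}

\begin{proof}
We must show that the unit $x$ of $Z$ is a norm from $W$. For a residue field $\kappa$ of $Z$, the algebra $k\otimes\kappa$ is a product of finite fields, so its norm to $\kappa$ is surjective. This solves the equation modulo the nilradical. Fix $\theta\in k$ of trace $1$. For $z\in Z$, the norm of $1+\theta z$ is $1+z$ modulo $z^2$, so the solution can be corrected step by step to an exact one.

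It is immediate that $W$ is a $k\{\tau\}$-module and that $\tau^iw=uu^{(1)}\cdots u^{(i-1)}w^{(i)}$. By Galois theory for $k/\F_q$, the maps $w\mapsto w^{(i)}$, $0\leq i<n$, form a basis of $\End_Z(W)$ as a left $W$-module. As $u$ is a unit, we get
$$
k\{\tau\}/(\eta^e)\xrightarrow{\ \sim\ }\End_Z(W)\cong M_n(Z).
$$
Therefore $U\cong W\otimes_ZN$ for some $Z$-module $N$. For each divisor $h_1$ of $h^e$, the twisted polynomial $h_1(\tau^n)$ is separable, so its kernel on $U$ has dimension $n\deg h_1$ over $\F_q$. Hence the kernel of $h_1$ on $N$ has dimension $\deg h_1$. This forces $N\cong Z$, and so $U\cong W$.
\end{proof}

In particular, $W$ is an $R$-module. We call $(w_1,\dots,w_m)\in W^m$ a \textbf{frame} if $\sum Rw_i\supseteq h^{e-1}W$.

\begin{proposition}\label{prop-frame}
Frames exist. For every frame, $I:=\{(y_i)\in R^m:\sum y_iw_i=0\}$ is a model of $\phi$.
\end{proposition}

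\begin{proof}
Let $\hat R$, $\hat T$, $\hat V$ be the products of the $R_\fm$, $T_\fm$, $V_\fm$ over the maximal ideals containing $\eta$, and put $\hat\cO:=\cO\otimes_R\hat R$. By \eqref{eq-h}, $\fm_0$ is not among these ideals, and $\eta\hat\cO\subseteq\hat R$. Lemma \ref{lem-W} identifies $W$ with $\eta^{-e}\hat T/\hat T$, and $h^{e-1}W$ with $\eta^{-1}\hat T/\hat T$.

The ring $\hat\cO$ is a product of discrete valuation rings. By Lemma \ref{lem-tate}(i), the module $\hat\cO\hat T$ therefore has a basis $t_1,\dots,t_m$ over $\hat\cO$. Since $\eta t_i\in\hat T$, the elements $v_i:=\eta^{-2}t_i$ lie in $\eta^{-e}\hat T$. Moreover,
$$
\sum\hat Rv_i\supseteq\eta\sum\hat\cO v_i=\eta^{-1}\hat\cO\hat T\supseteq\eta^{-1}\hat T.
$$
So their classes form a frame.

Now take any frame, lift it to elements $v_i\in\eta^{-e}\hat T$, and put $M:=\sum\hat Rv_i$. By assumption,
$$
\eta^{-1}\hat T=(M\cap\eta^{-1}\hat T)+\hat T.
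$$
Nakayama's lemma gives $M\supseteq\eta^{-1}\hat T\supseteq \hat T$. Thus the $v_i$ generate $\hat V$ over $K\otimes_R\hat R$, and by Lemma \ref{lem-tate}(i) they form a basis. Consequently
$$
I\otimes_R\hat R=\Big\{(y_i)\in\hat R^m:\sum y_iv_i\in\hat T\Big\}\cong M\cap\hat T=\hat T.
$$
Finally, let $\fm\neq\fm_0$ be a maximal ideal with $\eta\notin\fm$. Then $I\otimes_RR_\fm=R_\fm^m$. By \eqref{eq-h}, $R_\fm$ is a discrete valuation ring, so $T_\fm\cong R_\fm^m$ as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main} and its corollary}

Let $A=\F_q[T]$. As $k\{\tau\}$ is a finite module over $\F_q[\pi]$, the element $T$ is integral over $\F_q[\pi]$. So the irreducible polynomial $P(T,x)$ is monic in $x$ and, up to a constant, in $T$. Also $\cO$ is the integral closure of $\F_q[\pi]$ in $K$. From $|\pi|=q^{n/r}$ we get $\deg_TP=n/m$.

Since $\F_q$ is perfect, one of the partial derivatives $P'$ is non-zero, and it is then prime to $P$. Euler's description of the dual of a monogenic order \cite[Ch. III, \S6]{Se}, applied over $\F_q[T]$ or over $\F_q[\pi]$, gives $P'(T,\pi)\cO\subseteq R$. The resultant is a non-zero element of the ideal $(P,P')$. Hence the polynomial $h$ in (a) satisfies \eqref{eq-h}. Its degree is at most $2nr$.

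Lemma \ref{lem-W} provides $u$, and the formula in (b) is the action of $\phi_T$ on $W$. Condition (c) says that $(w_i)$ is a frame. Identify $R^m$ with $A^r$ by using the basis $1,\pi,\dots,\pi^{d-1}$ in each factor. Then $\pi$ acts as $C$, and the model of Proposition \ref{prop-frame} is $HA^r$. So $H^{-1}CH$ is the matrix of $\pi$ on a model, and is a Frobenius matrix. Corollary \ref{cor-main}(a) follows at once, and Corollary \ref{cor-main}(b) is \eqref{eq-model} for $y=\pi^N-1$.

It remains to bound the running time. We take
$$
e:=m+4+\lceil\log_2(n^2r)\rceil,
$$
so that $\dim_{\F_q}W=ne\deg h$ is polynomial in $n$ and $r$. The polynomial $P$ is found by linear algebra in $k\{\tau\}$, since its degrees are bounded by $n$ and $r$. This gives $h$.

To find $u$, factor $h$ and decompose each algebra $k\otimes\kappa$ into fields. In one factor $\kappa'$, draw $z\in\kappa'^\times$ at random until $x/\mathrm N_{\kappa'/\kappa}(z)$ is a $[\kappa':\kappa]$-th power in $\kappa$. Each draw succeeds with probability at least $1/n$. Multiply $z$ by a corresponding root, take $1$ in the other factors, and lift as in Lemma \ref{lem-W}. These steps need only the factorization of polynomials over finite fields, which takes expected polynomial time.

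Testing condition (c) is linear algebra over $\F_q$. So is finding a triangular $H$, whose entries can be taken of degree at most $\dim_{\F_q}W$. The proof is therefore completed by the following lemma.

\begin{lemma}
For this $e$, at least half of the elements of $W^m$ are frames.
\end{lemma}

\begin{proof}
Write $w_i=\eta^{-e}t_i\bmod\hat T$, with independent Haar-random $t_i\in\hat T$. Let $X\in M_m(\hat\cO)$ be the matrix of $(t_i)$ in a basis of $\hat\cO\hat T$. If $X$ is non-singular and $\eta^{e-2}X^{-1}$ is integral, then $\sum\hat Rt_i\supseteq\eta\sum\hat\cO t_i\supseteq\eta^{e-1}\hat T$, so we have a frame.

Otherwise there are a prime $\fq\mid\eta$ of $\cO$ and a vector $z\in\cO_\fq^m$, with one coordinate equal to $1$, such that $Xz\equiv0$ modulo $\fb:=\fq\eta^{e-2}\cO_\fq$. Put $N_0:=\#(\cO_\fq/\eta)\geq2$ and $N_1:=\#(\cO_\fq/\fb)\geq N_0^{e-2}$. There are at most $mN_1^{m-1}$ such vectors $z$ modulo $\fb$. Since $\hat T\supseteq\eta\hat\cO\hat T$, the distribution of $X$ is invariant under translation by $\eta M_m(\hat\cO)$. So a given $z$ satisfies the congruence with probability at most $(N_0/N_1)^m$. The probability of failure at $\fq$ is thus at most $mN_0^m/N_1\leq m2^{m+2-e}$. There are at most $(n/m)\deg h$ primes $\fq$, so the total is at most $2n^2r\cdot2^{m+2-e}\leq1/2$.
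\end{proof}

\subsection{Proof of Proposition \ref{prop-no}}\label{ss-no}

First note that for $\fl\neq\fp$, every $\pi$-stable lattice $M\subset V_\fl$ is isomorphic to the Tate module of a Drinfeld module isogenous to $\phi$ over $k$, with the other Tate modules unchanged. Indeed, we may scale $M$ to contain $T_\fl$, and divide $\phi$ by the finite Galois-stable submodule $M/T_\fl$.

Take any Drinfeld module $\psi$ of rank $r$ over $F$, any prime $\fl$, and a prime $\fp\neq\fl$ of good reduction which splits completely in $F(\psi[\fl])$. Let $\phi$ be the reduction. Then $m=1$, because $P(0)^m$ generates $\fp$; see \cite[\S2.1]{CP}. As $\pi$ is trivial on $\phi[\fl]$, it lies in the order $S:=(A+\fl\cO)\otimes_AA_\fl$.

Both $S$ and $S^\vee:=\Hom_{A_\fl}(S,A_\fl)$ embed as $\pi$-stable lattices in $V_\fl\cong K\otimes_FF_\fl$, and both have multiplier ring $S$. By Lemma \ref{lem-tate}(ii), the two corresponding Drinfeld modules have the same endomorphism ring. The ring $S/\fl S$ is local, and its maximal ideal has square zero and dimension $r-1$ over $A/\fl$. Hence $S^\vee$ needs $r-1\geq2$ generators over $S$. An isomorphism $S\cong S^\vee$ of $A_\fl[\pi]$-modules would be $S$-linear, so there is none. By compactness, the two actions of $\pi$ are not conjugate modulo some power of $\fl$. \qed

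\section{Matrices of least degree: Proof of Theorem \ref{thm-degree}}

\subsection{Preliminaries}\label{ss-average}

In this subsection $F$ is arbitrary. Let $L/F$ be a field extension of degree $r$, not necessarily separable. Let $\F_Q$, $Q=q^f$, be its constant field, $g_L$ its genus and $h_L$ its class number. For a place $v$ of $F$, let $O_v$ be the valuation ring of $F_v$, and let $B_v$ be the maximal order of $L_v:=L\otimes_FF_v=\prod_{w\mid v}L_w$. Put $B:=\prod B_v$.

An \textbf{adelic lattice} in $L$ is a product $\Lambda=\prod_v\Lambda_v$ of $O_v$-lattices $\Lambda_v\subset L_v$, with $\Lambda_v=B_v$ for almost all $v$. It defines a vector bundle of rank $r$ on the curve of $F$, whose space of global sections is $L\cap\Lambda$. We write $h^0,h^1$ for the dimensions of its cohomology groups over $\F_q$, and
$$
\chi:=h^0-h^1,\qquad\iota(\Lambda):=\dim_{\F_q}(B\Lambda/\Lambda).
$$
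A \textbf{twist} of $\Lambda$ is a lattice $\xi\Lambda$, where $\xi$ is an id\`ele of $L$. We have $\chi(\xi\Lambda)=\chi(\Lambda)+\log_q\|\xi\|$, and these values fill the progression $J:=\chi(\Lambda)+f\Z$. The bundles $\Lambda(i\infty)$ are twists of $\Lambda$.

For $j\in J$, the id\`ele classes $\xi$ with $\chi(\xi\Lambda)=j$ form a coset $X_j$ of a compact group. We give $X_j$ the invariant probability measure. Let $a_j$ and $a_j^*$ be the averages over $X_j$ of $q^{h^0(\xi\Lambda)}-1$ and $q^{h^1(\xi\Lambda)}-1$. Then
\begin{equation}\label{eq-RR}
a_j+1=q^j(a_j^*+1).
\end{equation}
If $j_1$ is the least positive element of $J$, then
\begin{equation}\label{eq-Sigma}
\Sigma:=\sum_{j\in J}q^{-|j|/2}=\frac{q^{j_1/2}+q^{(f-j_1)/2}}{\sqrt Q-1}\leq\frac{\sqrt Q+1}{\sqrt Q-1}<6.
\end{equation}

\begin{proposition}\label{prop-average}
\hfill
\begin{enumerate}
\item[(i)] We have $\sum_{j\in J}q^{|j|/2}\min(a_j,a_j^*)\leq\Sigma$, with strict inequality if $g_L=0$.
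\item[(ii)] For fixed $F$ and $r$, we have $\sup_{j\in J}q^{-j/2}|a_j-q^j|\to0$ as $g_L+\iota(\Lambda)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
After replacing $\Lambda$ by a twist, we may assume that $B\Lambda=B$. Let $d^\times\xi$ be the Haar measure on the id\`eles for which $B^\times$ has volume $1$. It gives each $X_j$ the volume $h_L/(Q-1)$. The number $q^{h^0(\xi\Lambda)}-1$ counts the $y\in L^\times$ with $\xi^{-1}y\in\Lambda$. Unfolding gives, for $\re s>1$,
\begin{equation}\label{eq-hecke}
\mathcal Z(s):=\sum_{j\in J}a_jq^{-js}
=\frac{Q-1}{h_L}\,q^{-\chi(\Lambda)s}\int\mathbf 1_\Lambda(\xi)\|\xi\|^s\,d^\times\xi
=\frac{Q-1}{h_L}\,q^{-\chi(\Lambda)s}\zeta_L(s)\prod_v\lambda_v(s).
\end{equation}
Here, for the additive measure $dy$ giving $B_v$ volume $1$,
$$
\lambda_v(s):=\frac{\int_{\Lambda_v}\|y\|^{s-1}dy}{\int_{B_v}\|y\|^{s-1}dy},\qquad
\int_{B_v}\|y\|^{s-1}dy=\prod_{w\mid v}\frac{1-\mathrm Nw^{-1}}{1-\mathrm Nw^{-s}}.
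$$
Almost all $\lambda_v$ equal $1$. Each is holomorphic for $\re s>0$ and positive for real $s>0$.

Each $X_j$ gives only finitely many bundles up to isomorphism. Twisting them at $\infty$ shows that $a_j=0$ for $j\ll0$ and $a_j^*=0$ for $j\gg0$. So $a_j-q^j=-1$ for $j\gg0$. The series $\sum_{j>0}q^{j(1-s)}$ and $-\sum_{j\leq0}q^{j(1-s)}$, taken over $J$, are expansions of the same rational function of $q^{-s}$. Hence the continuation of $\mathcal Z$ satisfies
\begin{equation}\label{eq-strip}
\mathcal Z(s)=\sum_{j\in J}(a_j-q^j)q^{-js}\qquad(0<\re s<1).
\end{equation}

(i) By \eqref{eq-RR}, the $j$-th term of \eqref{eq-strip} at $s=1/2$ is $q^{|j|/2}\min(a_j,a_j^*)-q^{-|j|/2}$. By Weil's theorem, the numerator of $\zeta_L(s)$ is positive for real $s>1/2$. Its denominator $(1-Q^{-s})(1-Q^{1-s})$ is negative at $1/2$. Thus $\zeta_L(1/2)\leq0$, strictly if $g_L=0$, and by \eqref{eq-hecke} the same holds for $\mathcal Z(1/2)$.

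(ii) The implied constants below depend only on $F$ and $r$. Let $\omega_v$ be the volume of $\Lambda_v$. Then $\prod\omega_v=q^{-\iota(\Lambda)}$ and $\chi(\Lambda)=f(1-g_L)-\iota(\Lambda)$. Reading \eqref{eq-strip} as a Fourier series on the line $\re s=1/2$, we get
\begin{equation}\label{eq-fourier}
q^{-j/2}|a_j-q^j|\ll\max_{\re s=1/2}\ \frac{Q^{g_L/2}|\zeta_L(s)|}{h_L}\cdot\prod_v\omega_v^{-1/2}|\lambda_v(s)|.
\end{equation}

For the first factor, write the Frobenius eigenvalues of $L$ as $\sqrt Q\,z_i$ with $|z_i|=1$, $1\leq i\leq 2g_L$. As $[L:F]=r$, the number of points of the curve of $L$ over $\F_{Q^N}$ is bounded for each fixed $N$. So each power sum $\sum z_i^N$ is bounded, and by Weyl's criterion the $z_i$ become equidistributed on the unit circle as $g_L\to\infty$. For fixed $0<\rho<1$ it follows that $\prod|1-cz_i|=Q^{o(g_L)}$, uniformly for $|c|=\rho$. Hence $h_L=Q^{g_L}\prod|1-Q^{-1/2}z_i|=Q^{g_L+o(g_L)}$. We also have $|1-z|\leq\rho^{-1/2}|1-\rho z|$ for $|z|=1$. Letting $\rho\to1$, we find $|\zeta_L(s)|\leq Q^{o(g_L)}$ on the line. So the first factor in \eqref{eq-fourier} is bounded, and it tends to $0$ as $g_L\to\infty$.

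For the second factor, let $\nu(t)$ be the volume of $\{y\in\Lambda_v:\|y\|\leq t\}$, where $0<t\leq1$. For $0<\sigma<1$, the inclusion $\Lambda_v\subseteq B_v$ gives
$$
\nu(t)\leq t^{1-\sigma}\int_{B_v}\|y\|^{\sigma-1}dy\leq(1-2^{-\sigma})^{-r}\,t^{1-\sigma}.
$$
Next, let $|\cdot|_w$ be the extension to $L_w$ of the normalized absolute value of $F_v$. If $\|y\|\leq t$, then $|y|_w\leq t^{1/r}$ for some $w\mid v$. Since $\Lambda_v$ generates $B_v$, it contains an element $y_0$ with $|y_0|_w=1$. Intersecting with $O_vy_0$, we see that the subgroup $\{y:|y|_w\leq t^{1/r}\}$ of $\Lambda_v$ has index at least $t^{-1/r}$. Therefore
$$
\nu(t)\leq r\,\omega_v\,t^{1/r}.
$$
Choose $\sigma,\delta>0$, depending only on $r$, so small that $\beta:=(\frac12-\delta)(1-\sigma)+(\frac12+\delta)/r>\frac12$. A weighted geometric mean of the two bounds gives $\nu(t)\ll\omega_v^{1/2+\delta}t^\beta$, and so
$$
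\int_{\Lambda_v}\|y\|^{-1/2}dy=\omega_v+\frac12\int_0^1\nu(t)t^{-3/2}dt\ll\omega_v^{1/2+\delta}.
$$
On the line $\re s=1/2$, the denominator of $\lambda_v$ has absolute value at least $4^{-r}$. Hence $\omega_v^{-1/2}|\lambda_v(s)|\leq c_0\omega_v^\delta$, with $c_0$ depending only on $r$. If $\omega_v=1$, the left side is $1$. Otherwise $\omega_v\leq1/\mathrm Nv$, so $c_0\omega_v^{\delta/2}\leq1$ outside a fixed finite set of places. The second factor in \eqref{eq-fourier} is thus $\ll q^{-\delta\iota(\Lambda)/2}$.
\end{proof}

\subsection{Bundles on the projective line}

Let $F=\F_q(T)$ and $r\geq2$. Then $f$ divides $r$, and $f=r$ implies $g_L=0$. Every adelic lattice is a direct sum of line bundles, of degrees $c_1,\dots,c_r$, say. Its \textbf{spread} is $\max c_i-\min c_i$.

\begin{proposition}\label{prop-spread}
Let $\Lambda$ be an adelic lattice in $L$.
\begin{enumerate}
\item[(i)] If $q\geq5$ and $f\mid\chi(\Lambda)$, then some twist has spread $0$.
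\item[(ii)] Some twist has spread at most $1$ if $q\geq3$, and at most $2$ if $q=2$.
\item[(iii)] Suppose that $g_L+\iota(\Lambda)$ is large enough in terms of $q$ and $r$. Then some twist has spread at most $1$, and if $f\mid\chi(\Lambda)$, then some twist has spread $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a bundle special if $h^0$ and $h^1$ are both positive. Let $p_j$ be the measure of the special twists in $X_j$. By Proposition \ref{prop-average}(i),
\begin{equation}\label{eq-special}
(q-1)\sum_{j\in J}q^{|j|/2}p_j\leq\Sigma,\qquad\text{with strict inequality if }f=r.
\end{equation}

(i) Here $0\in J$, and \eqref{eq-Sigma} and \eqref{eq-special} give $p_0\leq(\sqrt q-1)^{-2}<2/3$. A bundle with $\chi=0$ which is not special has all $c_i=-1$.

(ii) Suppose that every twist has spread greater than $t$, where $t=1$ if $q\geq3$ and $t=2$ if $q=2$. If a twist $\Lambda'$ has spread $b\geq1$, then exactly $b-1$ of the bundles $\Lambda'(i\infty)$ are special. Twisting by $\infty$ carries $X_j$ to $X_{j+r}$, preserving the measure, and $J$ consists of $r/f$ classes modulo $r$. So $\sum q^{|j|/2}p_j$ is at least the sum of the $tr/f$ smallest terms of the sequence $(q^{|j|/2})_{j\in J}$. We check that this contradicts \eqref{eq-special}.

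Let $q\geq3$. If $f=1$, the left side of \eqref{eq-special} is at least $(q-1)(1+\sqrt q)>\Sigma$. If $f>1$, it is at least $2r/f$, while $\Sigma\leq2$. This forces $f=r$ together with equality in \eqref{eq-special}, which is excluded.

Let $q=2$ and $f=1$. Then at least five terms are counted. This is clear for $r\geq3$. For $r=2$ the spread has the parity of $\chi$, so it is at least $4$ when $\chi$ is even. The left side is therefore at least $5+2\sqrt2$, while $\Sigma=3+2\sqrt2$.

Let $q=2$ and $f>1$. If $f<r$, at least four terms are counted, while $\Sigma\leq3$. If $f=r$, the two smallest terms have sum $q^{j_1/2}+q^{(f-j_1)/2}=(\sqrt Q-1)\Sigma\geq\Sigma$, contrary to the strict inequality.

(iii) If $h^0(\Lambda')>0$, then $h^0(\Lambda')>h^0(\Lambda'(-\infty))$. For $|j|\leq r$, Proposition \ref{prop-average}(ii) thus shows that the twists in $X_j$ with $h^0>0$ have measure at most
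$$
a_j-a_{j-r}=q^j(1-q^{-r})+o(1).
$$
Likewise, those with $h^1>0$ have measure at most $a_j^*-a_{j+r}^*=q^{-j}(1-q^{-r})+o(1)$. If $0\in J$, we obtain a twist with $h^0=h^1=0$, which has spread $0$. Otherwise choose $j\in J$ with $-r<j<0$. Since $q^j+q^{-j-r}\leq1$, some twist $\Lambda'$ in $X_j$ has $h^0(\Lambda')=h^1(\Lambda'(\infty))=0$. All its $c_i$ are $-1$ or $-2$.
\end{proof}

\subsection{Proof of Parts (a) and (b) of Theorem \ref{thm-degree}}\label{ss-ab}

We first choose an extension $L/K$ of degree $m$. If $m=1$, let $L=K$. If $m\geq2$, choose $z\in K$ with simple zeros at the infinite place and at any given finite set of other places, and adjoin a root of $y^m+zy+z$. This polynomial is separable, and is Eisenstein at those places. So $L$ has the same constant field as $K$ and only one place above $\infty$. By the Hurwitz formula, for $m\geq 2$ we can make $g_L$ as large as we wish. Every $m$-dimensional $K$-vector space can be identified with $L$.

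The ring $S:=O_\infty[\pi/T^D]$ is an order in the completion of $K$ at infinity. It is local, with residue field of degree $f_\infty$ over $\F_q$. Call an adelic lattice $\Lambda$ in $L$ \textbf{admissible} if $\Lambda_\infty$ is stable under $S$ and, for every prime $\fl\neq\fp$, the lattice $\Lambda_\fl$ is $\pi$-stable and isomorphic to $T_\fl$ over $A_\fl[\pi]$. Put $f_0:=\gcd(f,f_\infty,\deg\fp)$. We claim that
\begin{equation}\label{eq-congruence}
\chi(\Lambda)\equiv-\iota(\phi)\pmod{f_0}\qquad\text{for every admissible }\Lambda.
\end{equation}
Indeed, let $\Lambda^+$ be generated by $\Lambda$ over the maximal orders of the algebras $K\otimes_FF_v$. It is stable under $\F_{q^f}$, so $f$ divides $\chi(\Lambda^+)$. Now $\chi(\Lambda^+)-\chi(\Lambda)=\dim_{\F_q}\Lambda^+/\Lambda$. To this dimension the primes $\fl\neq\fp$ contribute $\iota(\phi)$, the prime $\fp$ contributes a multiple of $\deg\fp$, and $\infty$ contributes a multiple of $f_\infty$.

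\subsubsection{The lower bound}

A Frobenius matrix $\Phi$ satisfies $P(\Phi)\equiv0$ modulo infinitely many primes, so $P(\Phi)=0$. Its eigenvalues thus have absolute value $q^{n/r}$, and its degree is at least $D$. Suppose that its degree is $D$. Make $F^r$ a $K$-vector space through $\Phi$, and identify it with $L$. By compactness, $A_\fl^r\cong T_\fl$ over $A_\fl[\pi]$ for $\fl\neq\fp$. So the trivial bundle $\prod O_v^r$ is admissible. It has $\chi=r$, and $f_0\mid f\mid r$. By \eqref{eq-congruence}, $\varepsilon(\phi)=0$. Hence $\mu(\phi)\geq D+\varepsilon(\phi)$ for every $q$.

\subsubsection{The upper bounds}

Let $I\subset L$ be a model of $\phi$. Its completions, together with $\Lambda_\infty=B_\infty$, form an admissible lattice $\Lambda$. Replacing $I$ by a submodule with quotient $R/\fm_0$ gives another model, and lowers $\chi$ by $\deg\fp$. Replacing $\Lambda_\infty$ by a maximal $S$-submodule lowers $\chi$ by $f_\infty$. If $\varepsilon(\phi)=0$, then by \eqref{eq-congruence} we can, and do, use these steps to arrange that $f\mid\chi(\Lambda)$.

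Multiplication by an id\`ele of $L$ commutes with $\pi$. So every twist $\Lambda'$ of $\Lambda$ is admissible, and its finite part defines a model $I'$. A splitting of $\Lambda'$ into line bundles is an $A$-basis $(y_i)$ of $I'$ such that $(T^{c_i}y_i)$ is an $O_\infty$-basis of $\Lambda'_\infty$. The matrix $\Phi$ of $\pi$ in the basis $(y_i)$ is a Frobenius matrix. As $\pi/T^D$ preserves $\Lambda'_\infty$, we have $\deg\Phi_{ij}\leq D+c_i-c_j$. Thus
$$
\mu(\phi)\leq D+\text{the spread of }\Lambda'.
$$
Proposition \ref{prop-spread}(i) and (ii) now give Part (a) and the upper bounds in Part (b).

\subsubsection{The exceptional rings}

For any $q$, Proposition \ref{prop-spread}(iii) gives \eqref{eq-mu} as soon as $g_L+\iota(\Lambda)$ is large. If $m\geq2$, we ensure this by the choice of $L$. So if \eqref{eq-mu} fails, then $m=1$, and both the genus of $K$ and
$$
\sum_{\fm\neq\fm_0}\dim_{\F_q}(\cO T_\fm/T_\fm)\leq\iota(\Lambda)
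$$
are bounded in terms of $q$ and $r$. There is then a non-zero $b\in A$ of bounded degree with $b\cO T_\fm\subseteq T_\fm$ for all $\fm$. Lemma \ref{lem-tate}(ii) gives $A+b\cO\subseteq\End_k(\phi)\subseteq\cO$. Over a finite field there are finitely many curves of bounded genus, and each has finitely many functions of bounded degree. Hence there are finitely many possible extensions $K/F$, and in each of them finitely many possible rings $\End_k(\phi)$. \qed

\subsection{Proof of Part (c) of Theorem \ref{thm-degree}}

All the examples have $r=2$ and $k=A/\fp$, so they are reductions of Drinfeld modules over $F$. We use the following case of the classification of isogeny classes \cite[Thm. 3]{Yu}. Let $P\in A[x]$ be monic, quadratic and irreducible over $F_\infty$, and suppose that $P(0)$ generates a prime $\fp$. Then $P$ is the minimal polynomial of the Frobenius of a Drinfeld module of rank $2$ over $A/\fp$.

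For any $q$, let $\theta\in\F_{q^2}\setminus\F_q$ and $\pi=1+\theta T$. Then $\cO=\F_{q^2}[T]$, $R=A+T\cO$ and $f=f_\infty=\deg\fp=2$. By the first paragraph of \S\ref{ss-no}, the isogeny class contains a module $\phi$ with $T_\fl\cong R\otimes_AA_\fl$ for $\fl=(T)$. It has $\iota(\phi)=1$, so $\varepsilon(\phi)=1$.

For $q\leq4$ we use three of the classical function fields of class number one (cf. \cite[\S3]{BL}):
$$
\begin{array}{c|l|c|c}
q&P&n&D\\ \hline
4&x^2+x+T^3+\theta\quad(\theta\in\F_4\setminus\F_2)&3&2\\
3&x^2-(T^3-T-1)&3&2\\
2&x^2+T^3x+T^6+T+1&6&3
\end{array}
$$
In each case $P(0)$ is irreducible. The place $\infty$ ramifies in the first two cases and is inert in the third. Each field has a place of degree $1$, above $\infty$ in the first two cases and above $T$ in the third. So $f=1$ and $\varepsilon(\phi)=0$.

Put $t=2$ for $q=3,4$ and $t=4$ for $q=2$. It is enough to show that no matrix $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ of degree at most $t$ has characteristic polynomial $P$. In such a matrix the coefficient of $T^t$ has trace and determinant zero. After conjugating by $\GL_2(\F_q)$, we may therefore assume that $\deg\alpha<t$ and $\deg\gamma<t$. We have $P(\alpha)=-\beta\gamma$, so $P$ has a root modulo $\gamma$.

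For $q=3,4$, the polynomial $P(\alpha)$ has degree $3$, so $\deg\gamma=1$. But $P(T,x)$ has no zero in $\F_q^2$.

For $q=2$, the polynomial $P(\alpha)$ has degree $6$, so $\deg\gamma$ is $2$ or $3$. Then $\gamma$ is divisible by $T^2$, by $T^2+T+1$, or by a prime factor of $T^7-1$. Modulo $T^2$ we have $P=x^2+T+1$, and modulo $T^2+T+1$ we have $P=x^2+x+T$; neither has a root. Modulo a prime factor of $T^7-1$, the substitution $x=T^3y$ turns $P=0$ into $y^2+y=1+T+T^2$. The right side has trace $1$ over $\F_2$, so again there is no root. \qed

\section{Arbitrary coefficient rings: Proof of Theorem \ref{thm-general}}

\subsection{Proof of the theorem}

The lower bound follows from $P(\Phi)=0$, as before. For the upper bound, choose $L$ as in \S\ref{ss-ab}; that construction works for any $F$. Proposition \ref{prop-frame} gives a model $I\subset L$. Let $\Lambda$ consist of the completions of $I$ and of $\Lambda_\infty=B_\infty$. The finite part of $\xi\Lambda$ defines a model $I_\xi$. Its Steinitz class in $\Pic(A)$ is that of $I$, multiplied by the class of $\mathrm N_{L/F}(\xi)$.

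The norm map from the id\`eles of $L$ to $\Pic(A)$ is surjective. Indeed, a purely inseparable extension has surjective norm on id\`eles, so by class field theory the cokernel is $\Gal(L\cap H_A/F)$, where $H_A$ is the Hilbert class field of $A$. The place $\infty$ splits completely in $H_A$ and has only one extension to $L$. Hence $L\cap H_A=F$.

So there is $j\in J$ such that $I_\xi$ is free for some $\xi\in X_j$. The set of these $\xi$ is a coset of a subgroup of index at most $\#\Pic(A)$, and has measure at least $1/\#\Pic(A)$. Put $b:=r\deg\infty$. Twisting at $\infty$ does not change $I_\xi$, so we may assume that $0\leq j<b$. For $N\geq1$, Proposition \ref{prop-average}(i) and \eqref{eq-Sigma} show that the $\xi\in X_j$ which do not satisfy
\begin{equation}\label{eq-bounded}
h^0(\xi\Lambda(-N\infty))=h^1(\xi\Lambda(N\infty))=0
\end{equation}
have measure at most $a_{j-Nb}+a^*_{j+Nb}\leq12\,q^{-(N-1)b/2}$. Fix $N$, depending only on $A$ and $r$, for which this is less than $1/\#\Pic(A)$. Then some $\xi\in X_j$ satisfies \eqref{eq-bounded} and has $I_\xi$ free.

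The bundles so obtained have bounded degree, and by \eqref{eq-bounded} the degrees of their line subbundles are bounded above. Over a finite field, such bundles of rank $r$ fall into finitely many isomorphism classes \cite{Ha}. For each class that is free away from $\infty$, fix once and for all an $A$-basis. In this basis the lattice at $\infty$ is $GO_\infty^r$, where $G$ belongs to a finite subset of $\GL_r(F_\infty)$ depending only on $A$ and $r$.

Let $\Phi$ be the matrix of $\pi$ in the chosen basis of $I_\xi$. It is a Frobenius matrix. Choose $y\in F_\infty$ with $|\pi|\leq|y|<q^{\deg\infty}|\pi|$. Then $\pi/y$ preserves $\xi_\infty B_\infty$, so $\Phi\in y\,G\,M_r(O_\infty)\,G^{-1}$. Since $|\pi|=(\#k)^{1/r}$, this is the required bound. \qed

\subsection{Remarks}

(i) The matrices in Theorems \ref{thm-degree} and \ref{thm-general} come from models, so Corollary \ref{cor-main} holds for them as well.

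(ii) We claim a running time only for the matrix of Theorem \ref{thm-main}. Still, a matrix of least degree can be found from it by trial: for $q\geq5$ and $\varepsilon(\phi)=0$, the proof of Proposition \ref{prop-spread}(i) shows that more than a third of the twists in $X_0$ give one.

(iii) We have not listed the exceptional rings in Theorem \ref{thm-degree}(b). They affect only finitely many reductions of a fixed Drinfeld $\F_q[T]$-module $\psi$ over $F'$, provided that $\End_{\bar F}(\psi)$ has rank less than $r$. Indeed, an action of a fixed $A$-order of rank $r$ is given by finitely many twisted polynomials of prescribed degrees, subject to polynomial equations. If these equations are solvable modulo infinitely many primes of $F'$, then they are solvable over $\bar F$. So for such $\psi$, and for every $q$, formula \eqref{eq-mu} holds at all but finitely many primes.

\begin{thebibliography}{ELMV}

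\bibitem[BL]{BL} S. Ballet and D. Le Brigand, \textit{On the existence of non-special divisors of degree $g$ and $g-1$ in algebraic function fields over $\F_q$}, J. Number Theory 116 (2006); arXiv:math/0410193.

\bibitem[CL1]{CL1} X. Caruso and J. Le Borgne, \textit{Some algorithms for skew polynomials over finite fields}, arXiv:1212.3582.

\bibitem[CL2]{CL2} X. Caruso and J. Le Borgne, \textit{Fast multiplication for skew polynomials}, Proceedings of ISSAC 2017.

\bibitem[CaLe]{CaLe} X. Caruso and A. Leudi\`ere, \textit{Algorithms for computing norms and characteristic polynomials on general Drinfeld modules}, Math. Comp. (2026).

\bibitem[Ce]{Ce} T. Centeleghe, \textit{Integral Tate modules and splitting of primes in torsion fields of elliptic curves}, Int. J. Number Theory 12 (2016).

\bibitem[CP]{CP} A. C. Cojocaru and M. Papikian, \textit{Drinfeld modules, Frobenius endomorphisms, and CM-liftings}, Int. Math. Res. Not. (2015); arXiv:1307.6162.

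\bibitem[DT]{DT} W. Duke and \'A. T\'oth, \textit{The splitting of primes in division fields of elliptic curves}, Experiment. Math. 11 (2002).

\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, Ph. Michel and A. Venkatesh, \textit{Distribution of periodic torus orbits and Duke's theorem for cubic fields}, Ann. of Math. 173 (2011).

\bibitem[GP]{GP} S. Garai and M. Papikian, \textit{Computing endomorphism rings and Frobenius matrices of Drinfeld modules}, J. Number Theory 237 (2022); arXiv:1908.01805.

\bibitem[Ha]{Ha} G. Harder, \textit{Minkowskische Reduktionstheorie \"uber Funktionenk\"orpern}, Invent. Math. 7 (1969).

\bibitem[KKP]{KKP} V. Karemaker, J. Katen and M. Papikian, \textit{Isomorphism classes of Drinfeld modules over finite fields}, J. Algebra 644 (2024); arXiv:2209.15033.

\bibitem[MS]{MS} Y. Musleh and \'E. Schost, \textit{Computing the characteristic polynomial of endomorphisms of a finite Drinfeld module using crystalline cohomology}, Proceedings of ISSAC 2023; arXiv:2302.08611.

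\bibitem[NX]{NX} H. Niederreiter and C. Xing, \textit{Low-discrepancy sequences and global function fields with many rational places}, Finite Fields Appl. 2 (1996).

\bibitem[Se]{Se} J.-P. Serre, \textit{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem[Ta]{Ta} T. Takahashi, \textit{Good reduction of elliptic modules}, J. Math. Soc. Japan 34 (1982).

\bibitem[Yu]{Yu} J.-K. Yu, \textit{Isogenies of Drinfeld modules over finite fields}, J. Number Theory 54 (1995).

\end{thebibliography}

\end{document}
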